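\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\model}{\mathcal M}
\newcommand{\gd}{\mathfrak d}
\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

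\title[Regularization of non-normal matrices]{Regularization of non-normal matrices by small noise -- the rough Toeplitz and twisted Toeplitz cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_N$ be the empirical measure of the eigenvalues of $M_N+E_N$, where $M_N$ is a deterministic $N\times N$ matrix and $E_N$ is a vanishing random perturbation. We prove that if $M_N$ lies within Hilbert--Schmidt distance $o(\sqrt{N/\log N})$ of a normal matrix, then under polynomially small noise $L_N$ has the same limit as the spectrum of that normal matrix. The proof rests on a Hoffman--Wielandt inequality in which the eigenvector condition number enters only through its logarithm. We show that $L_N$ converges to the law of the symbol in three cases: Toeplitz matrices with an arbitrary integrable symbol; twisted Toeplitz matrices, in any dimension, whose symbol has Fourier energy $o(1/\log R)$ beyond frequency $R$; and banded twisted Toeplitz matrices with Riemann integrable diagonals, under noise as weak as $e^{-o(N)}$. The condition on the symbol in the second case and the range of the noise in the third are optimal.
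\end{abstract}

\maketitle

\section{Introduction}

For an $N\times N$ matrix $A$ with eigenvalues $\lambda_i(A)$, put $L_A:=N^{-1}\sum_i\delta_{\lambda_i(A)}$. Given deterministic matrices $M_N$ and small random matrices $E_N$, set
\begin{equation}\label{eq:model}
\model_N:=M_N+E_N,\qquad L_N:=L_{\model_N}.
\end{equation}
The basic example is $E_N=N^{-\gamma}G_N$, where $\gamma>1/2$ and $G_N$ is a complex Ginibre matrix, with i.i.d.\ entries of variance one. For this noise, Basak, Paquette and Zeitouni \cite[Theorems 1.2 and 4.1]{BPZ} treated the upper triangular banded matrices
\[
M_N(i,j)=f_{j-i}(i/N)\,\mathbf 1_{0\le j-i\le\gd},
\]
with H\"older continuous $f_k$, the exponent of $f_0$ exceeding $1/2$. They proved that $L_N$ converges to the law of the symbol $f(x,\xi)=\sum_kf_k(x)e^{2\pi\ii k\xi}$ evaluated at a uniform point. Here we ask how much regularity of the symbol, and how much noise, this conclusion really requires. Later extensions of \cite{BPZ} are reviewed in Subsection \ref{sub:previous}.

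\subsection{Main results}
We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, $s_1\ge\dots\ge s_N$ for singular values, and $W_p$ for the Wasserstein distances. The law of a function $f$ at a uniformly distributed point of its domain is $\mu_f$. The strength of the noise is measured by a sequence $\delta_N\in(0,1)$ tending to $0$, and
\[
\ell_N:=\log(1/\delta_N).
\]

\begin{assumption}\label{ass}
(i) $\|E_N\|_2/(\delta_N\sqrt N)$ is bounded in probability.

(ii) There is a $\beta\ge1$ such that, for every deterministic sequence with $\|A_N\|=O(N)$,
\[
\frac1N\sum_{i=1}^N\log_+\frac{\delta_N^\beta}{s_i(A_N+E_N)}\to0\quad\text{in probability.}
\]
\end{assumption}

When $\delta_N=N^{-c}$, condition (ii) follows from any polynomial lower bound on $s_N(A_N+E_N)$ holding with probability tending to one. Thus the noise models of \cite{BPZ,BPZ2,Noel} are all allowed; for $N^{-\gamma}G_N$ one takes $\delta_N=N^{1/2-\gamma}$. So is $E_N=\delta_NN^{-1/2}X_N$ with $X_N$ real or complex Gaussian and any $\delta_N\to0$, or with $X_N$ having centered i.i.d.\ entries of variance one and $\ell_N=O(\log N)$; see Lemma \ref{lem:noise}.

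The first result requires no structure of $M_N$.

\begin{theorem}\label{thm:normal}
Let Assumption \ref{ass} hold. Suppose that there are normal matrices $D_N$ with $W_2(L_{D_N},\mu)\to0$ and
\[
\|M_N-D_N\|_2^2\,\log(N/\delta_N)=o(N).
\]
Then $L_N\to\mu$ weakly in probability.
\end{theorem}

Next come Toeplitz matrices. Let $\T=\R/\Z$. For $a\in L^1(\T)$ with Fourier coefficients $a_k$, let $T_N(a):=(a_{j-i})_{i,j=1}^N$.

\begin{theorem}\label{thm:toeplitz}
Let $M_N=T_N(a)$ and let Assumption \ref{ass} hold. Then $L_N\to\mu_a$ weakly in probability in each of the following cases.
\begin{enumerate}
\item[(a)] $a\in L^1(\T)$ is arbitrary, and $\ell_N=o(\sqrt{N/\log N})$.
\item[(b)] $\ell_N=o(N)$, and either $\sum_k|k||a_k|^2<\infty$, or $a$ is continuous and $a(\T)$ has zero area.
\end{enumerate}
\end{theorem}

In particular, polynomially small noise regularizes \emph{every} Toeplitz sequence with an integrable symbol. The symbol may be unbounded or nowhere continuous, and its range may have interior points.

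We treat twisted Toeplitz matrices in any dimension $d\ge1$. Let $N=n^d$, index the matrices by $[n]^d$, and let $Q_i:=\prod_l((i_l-1)/n,i_l/n]$. For
\[
f(x,\xi)=\sum_{k\in\Z^d}f_k(x)e^{2\pi\ii k\cdot\xi}\in L^2((0,1]^d\times\T^d),
\]
with Fourier coefficients $\hat f(m,k)$ in all $2d$ variables, define
\[
\Op_n(f)(i,j):=N\int_{Q_i}f_{j-i}(x)\,dx,\qquad
\vep_f(R):=\sum_{|(m,k)|_\infty>R}|\hat f(m,k)|^2 .
\]

\begin{theorem}\label{thm:twisted}
Suppose that $\vep_f(R)=o(1/\log R)$ as $R\to\infty$, and that $\|M_N-\Op_n(f)\|_2^2=o(N/\log N)$. If Assumption \ref{ass} holds with $\ell_N=O(\log N)$, then $L_N\to\mu_f$ weakly in probability.
\end{theorem}

\begin{remark}\label{rem:sampling}
The condition on $f$ holds on every Sobolev space $H^s$ with $s>0$. The freedom in $M_N$ accommodates the pointwise sampling $M_N(i,j)=f_{j-i}(i/n)$, for which Jensen's inequality and Parseval's identity give
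\[
\frac1N\|M_N-\Op_n(f)\|_2^2\le\sum_i\int_{Q_i}\|f(x,\cdot)-f(i/n,\cdot)\|_{L^2}^2\,dx .
\]
Suppose that $f$ is bounded, H\"older in $\xi$ and piecewise H\"older in $x$, and that the $r$-neighborhood of the interfaces has volume $O(r^c)$ for some $c>0$. Then the right side decays polynomially in $n$. Also $\|f(\cdot+y)-f\|_{L^2}^2=O(|y|^{c'})$ for some $c'>0$, and averaging over $|y|_\infty\le1/R$ gives $\vep_f(R)=O(R^{-c'})$. Hence Theorem \ref{thm:twisted} contains \cite[Theorem 4.1]{BPZ} and \cite[Theorem 1.2]{Noel}.
\end{remark}

For banded matrices no modulus of continuity is needed, and the noise can be far weaker.

\begin{theorem}\label{thm:banded}
Let $f_{-\gd},\dots,f_{\gd}:[0,1]\to\C$ be Riemann integrable, let $f(x,\xi)=\sum_{|k|\le\gd}f_k(x)e^{2\pi\ii k\xi}$, and let $M_N(i,j)=f_{j-i}(i/N)\mathbf 1_{|j-i|\le\gd}$. If Assumption \ref{ass} holds with $\ell_N=o(N)$, then $L_N\to\mu_f$ weakly in probability.
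\end{theorem}

\subsection{A Hoffman--Wielandt--type inequality}
For a diagonalizable matrix $A$, let $\kappa(A)$ be the infimum of $\|V\|\|V^{-1}\|$ over all $V$ such that $V^{-1}AV$ is diagonal. Theorem \ref{thm:normal} comes from the following deterministic estimate.

\begin{theorem}\label{thm:HW}
Let $A$ be diagonalizable and $D$ normal, both of size $N$. Then
\begin{equation}\label{eq:dep}
\|A\|_2^2-\sum_i|\lambda_i(A)|^2\le2\bigl(1+\log\kappa(A)\bigr)\|A-D\|_2^2,
\end{equation}
and
\begin{equation}\label{eq:HW}
W_2(L_A,L_D)\le\Bigl(1+\sqrt{2+2\log\kappa(A)}\Bigr)\frac{\|A-D\|_2}{\sqrt N}.
\end{equation}
\end{theorem}

The classical versions of \eqref{eq:HW} have the factor $\kappa(A)$, see \cite{StS}, or the factor $\sqrt N$, see \cite{Sun}. Noise makes $\kappa$ polynomial in $N$ \cite{BKMS}, so the logarithm is what makes the inequality useful here. It also yields rates.

\begin{corollary}\label{cor:rate}
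Let $N\ge2$, $\delta\in(0,1)$ and $E_N=\delta N^{-1/2}G_N$. With probability at least $1-N^{-2}-2e^{-N}$, for every normal $D$,
\[
W_2(L_N,L_D)\le C\sqrt{\log\frac{N(1+\|M_N\|)}{\delta}}\,\Bigl(\frac{\|M_N-D\|_2}{\sqrt N}+\delta\Bigr),
\]
where $C$ is absolute. If $M_N=T_N(a)$ with $\sum|k||a_k|^2<\infty$, then on the same event
\[
W_2(L_N,\mu_a)\le C_a\sqrt{\log(N/\delta)}\,(N^{-1/2}+\delta).
\]
\end{corollary}

\subsection{Pseudospectra and optimality}
The $\epsilon$-pseudospectrum of a contraction $M$ with $M^m=0$ lies in the disc of radius $(m\epsilon)^{1/m}$, when $m\epsilon<1$. Noise of size $e^{-cm}$ therefore cannot move its eigenvalues to the unit circle. This obstruction shows that the thresholds above are the right ones.

\begin{proposition}\label{prop:sharp}
(a) Let $a(\xi)=e^{2\pi\ii\xi}$ and $c>0$. For $M_N=T_N(a)$ and $E_N=e^{-cN}N^{-1/2}G_N$, the measures $L_N$ do not converge to $\mu_a$ in probability.

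(b) There is a bounded symbol $f$, with $d=1$ and $\vep_f(R)=O(1/\log R)$, such that for $M_N=\Op_N(f)$ and $E_N=N^{-\gamma}G_N$, with any $\gamma>1/2$, the measures $L_N$ do not converge to $\mu_f$ in probability.
\end{proposition}

So $o$ cannot be replaced by $O$ in the condition $\ell_N=o(N)$ of Theorems \ref{thm:toeplitz}(b) and \ref{thm:banded}, nor in the condition on $\vep_f$ in Theorem \ref{thm:twisted}. By Lemma \ref{lem:approx} below, the same is true of Theorem \ref{thm:normal}. We do not know whether Theorem \ref{thm:toeplitz}(a) extends to all $\ell_N=o(N)$.

\subsection{Previous results and strategy}\label{sub:previous}
\'Sniady \cite{Sn} showed that some vanishing Gaussian noise always regularizes a sequence converging in $*$-moments. Guionnet, Wood and Zeitouni \cite{GWZ} gave a criterion for polynomially small noise to suffice. They also observed that it may not, for Jordan blocks of size $\log N$; see \cite{FPZ} as well. Proposition \ref{prop:sharp}(b) embeds their example in a single symbol.

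After \cite{BPZ}, banded Toeplitz matrices without triangularity were treated in \cite{BPZ2} for general noise and in \cite{SV1} for Gaussian noise, and growing bandwidths were treated in \cite{OW}. Sj\"ostrand and Vogel \cite{SV2} allowed symbols with $\sum|k||a_k|<\infty$, and Gaussian noise down to $\exp(-N^{c})$ with $c<1$. Basak \cite[Theorem 2.10]{Ba} allowed sub-exponentially small noise for a class of continuous symbols. Theorem \ref{thm:toeplitz}(b) overlaps with that result for continuous $a$, and we claim no novelty for its second alternative. We know of no earlier result for general bounded symbols, let alone integrable ones.

In the twisted case, smooth symbols on tori and on K\"ahler manifolds were studied in \cite{Vo,Ol}. The closest work is that of No\"el \cite{Noel}. It covers polynomially small noise and symbols that are smooth in $\xi$, piecewise H\"older in $x$, and satisfy a uniform bound $\operatorname{Leb}\{|f-z|\le t\}=O(t^c)$. Theorem \ref{thm:twisted} removes the volume bound and lowers the regularity in both variables to the optimal logarithmic level. Several of these papers, notably \cite{SV1,SV2,Vo}, also give fine eigenvalue counts and probability bounds, which we do not recover.

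A common strategy, formalized in \cite{BPZ,VZ}, is to count the small singular values of $M_N-z$ for a fixed $z$. We do not count them directly. We find a matrix $B_N$, close to $M_N$, whose \emph{eigenvalues} can be located, and then pass from $B_N$ to $\model_N$. The passage, given in Section \ref{sec:comparison}, adapts the replacement arguments of \cite{GWZ} and \cite[Theorem 1.8]{BPZ2}.

The main work is the choice of $B_N$. In Section \ref{sec:normal} it is a well-conditioned perturbation supplied by \cite{BKMS}, and Theorem \ref{thm:HW} locates its eigenvalues. In Section \ref{sec:banded} we cut $M_N$ into blocks in position. In Section \ref{sec:integrable} we cut it in frequency. That cut is cheap because Toeplitz matrices have off-diagonal blocks of low numerical rank in the Fourier basis, a fact known from fast linear solvers \cite{CGS,BT,BKW}. Section \ref{sec:sharp} contains the counterexamples, and Appendix \ref{sec:app} lists the results that we quote.

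\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\log_+=\max(\log,0)$, and $\LL_\nu(z):=\int\log|z-w|\,\nu(dw)$. Integrals $dz$ are with respect to area. For $A$ of size $N$, let $n_A(t):=N^{-1}\#\{i:s_i(A)<t\}$. The cyclic shift of size $n$ is $Z_n(i,j)=\mathbf 1_{j\equiv i+1 \bmod n}$, with eigenvalues $e^{2\pi\ii q/n}$. For a continuous $g$ on $\T$, the matrix $g(Z_n)$ has the same eigenvectors and the eigenvalues $g(q/n)$. For a trigonometric polynomial, $g(Z_n)=\sum_kg_kZ_n^k$. The facts (F1)--(F5) are stated in Appendix \ref{sec:app}.

\section{The deterministic comparison}\label{sec:comparison}

All our limit theorems are deduced from the next statement.

\begin{proposition}\label{prop:compare}
Let Assumption \ref{ass} hold, and let $\mu$ be a probability measure with finite first moment. Suppose that there are deterministic matrices $B_N$ and $D_N$ such that:
\begin{enumerate}
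\item[(a)] $D_N$ is normal, $W_1(L_{D_N},\mu)\to0$, and $\|M_N-D_N\|_1+\|B_N-D_N\|_1=o(N)$;
\item[(b)] $L_{B_N}\to\mu$ weakly;
\item[(c)] $M_N-B_N=R_N+S_N$, with $\|S_N\|\le\delta_N$ and $\ell_N\rank R_N=o(N)$.
\end{enumerate}
Then $L_N\to\mu$ weakly in probability.
\end{proposition}

We first recall why it suffices that the potentials converge in measure. For a disc $K$, Jensen's inequality gives $\int_K\LL_\nu^2\,dz\le C_K(1+\int|w|\,d\nu)$. For $h\ge0$, Cauchy--Schwarz gives
\[
\int_Kh\le\int_K(h\wedge1)+\|h\|_{L^2(K)}\Bigl(\int_K(h\wedge1)\Bigr)^{1/2}.
\]
Since $\Delta\LL_\nu=2\pi\nu$, we obtain the following standard fact.

\begin{lemma}\label{lem:pot}
Let $\nu_N$ be random probability measures whose first moments are bounded in probability, and let $\mu$ be a probability measure with finite first moment. If $\int_K(|\LL_{\nu_N}-\LL_\mu|\wedge1)\,dz\to0$ in probability for every disc $K$, then $\nu_N\to\mu$ weakly in probability.
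\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
By (a), $\|M_N\|_1$ and $\|B_N\|_1$ are $O(N)$. Also $\|E_N\|_1/N\le\|E_N\|_2/\sqrt N\to0$ in probability. By (F3), the first moments of $L_{B_N}$ are bounded, and those of $L_N$ are bounded in probability. For $\vep>0$ put
\begin{gather*}
\Psi_\vep(A):=\frac1N\sum_i\log(s_i(A)\vee\vep),\qquad
\LL_\mu^\vep(z):=\int\log(|z-w|\vee\vep)\,\mu(dw),\\
I_\vep(A):=\frac1N\sum_i\log_+\frac{\vep}{s_i(A)}=\int_0^\vep n_A(t)\,\frac{dt}t .
\end{gather*}
Then $\LL_{L_A}(z)=\Psi_\vep(A-z)-I_\vep(A-z)$. Moreover $\LL^\vep_\mu\ge\LL_\mu$, and $\int_\C(\LL^\vep_\mu-\LL_\mu)\,dz=\pi\vep^2/2$. By (F2) and the normality of $D_N$, for any matrix $Y$,
\begin{equation}\label{eq:psi}
\sup_z|\Psi_\vep(Y-z)-\LL^\vep_\mu(z)|\le\vep^{-1}\bigl(N^{-1}\|Y-D_N\|_1+W_1(L_{D_N},\mu)\bigr).
\end{equation}
The right side tends to $0$ for $Y=B_N$, and in probability for $Y=\model_N$.

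Fix a disc $K$. The function $w\mapsto\int_K\log|z-w|\,dz$ is continuous and grows logarithmically. So (b) and the moment bound give $\int_K\LL_{L_{B_N}}\to\int_K\LL_\mu$. Together with \eqref{eq:psi}, this shows that for every $\vep>0$,
\begin{equation}\label{eq:IB}
\limsup_{N\to\infty}\int_KI_\vep(B_N-z)\,dz\le\pi\vep^2/2 .
\end{equation}

We transfer this bound to $\model_N$. Write $\delta=\delta_N$, fix $\vep<1$, and take $N$ so large that $\delta^{1/4}<\vep$. For $t\ge\delta$, the singular value decomposition splits $E_N$ into a matrix of norm at most $t$ and a matrix of rank at most $\|E_N\|_2^2/t^2$. By (c) and (F2),
\[
n_{\model_N-z}(t)\le n_{B_N-z}(3t)+\frac{\rank R_N}N+\frac{\|E_N\|_2^2}{Nt^2}.
\]
Hence
\[
\int_{\sqrt\delta}^\vep n_{\model_N-z}(t)\,\frac{dt}t\le I_{3\vep}(B_N-z)+\eta_N,\qquad
\eta_N:=\frac{\ell_N\rank R_N}N+\frac{\|E_N\|_2^2}{N\delta},
\]
and $\eta_N\to0$ in probability. Since $n_{\model_N-z}$ is nondecreasing,
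\[
\int_{\delta^\beta}^{\sqrt\delta}n_{\model_N-z}(t)\,\frac{dt}t\le\beta\ell_N\,n_{\model_N-z}(\sqrt\delta)
\le4\beta\int_{\sqrt\delta}^{\delta^{1/4}}n_{\model_N-z}(t)\,\frac{dt}t .
\]
Adding the three ranges of $t$, we get
\begin{equation}\label{eq:IM}
I_\vep(\model_N-z)\le I_{\delta^\beta}(\model_N-z)+(1+4\beta)\bigl(I_{3\vep}(B_N-z)+\eta_N\bigr).
\end{equation}
For each $z$, the first term on the right tends to $0$ in probability, by Assumption \ref{ass}(ii) with $A_N=M_N-z$. Now
\[
|\LL_{L_N}(z)-\LL_\mu(z)|\le|\Psi_\vep(\model_N-z)-\LL_\mu^\vep(z)|+(\LL^\vep_\mu-\LL_\mu)(z)+I_\vep(\model_N-z).
\]
By \eqref{eq:psi}--\eqref{eq:IM} and bounded convergence,
\[
\limsup_{N\to\infty}\E\int_K\bigl(|\LL_{L_N}-\LL_\mu|\wedge1\bigr)\,dz\le C_\beta\,\vep^2 .
\]
Let $\vep\to0$ and apply Lemma \ref{lem:pot}.
\end{proof}

\section{Nearly normal matrices: rigidity of the spectrum}\label{sec:normal}

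We first draw the consequences of Theorem \ref{thm:HW}, and prove it in Subsection \ref{sub:HW}.

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The hypotheses give $\|M_N\|\le\|M_N\|_2=O(\sqrt N)$. By (F4) there is a diagonalizable $B_N$ with
\[
\|B_N-M_N\|\le\delta_N/N,\qquad\log\kappa(B_N)=O(\log(N/\delta_N)).
\]
Then $\|B_N-D_N\|_2\le\|M_N-D_N\|_2+\delta_N/\sqrt N$, and \eqref{eq:HW} yields
\[
W_2(L_{B_N},L_{D_N})^2\le C\log(N/\delta_N)\Bigl(\frac{\|M_N-D_N\|_2^2}N+\frac{\delta_N^2}{N^2}\Bigr)\to0 .
\]
This is condition (b) of Proposition \ref{prop:compare}. Condition (a) follows from $\|\cdot\|_1\le\sqrt N\|\cdot\|_2$, and (c) holds with $R_N=0$.
\end{proof}

To apply Theorem \ref{thm:normal} we need normal approximants. We use circulant and block circulant matrices, as is customary for Toeplitz and locally Toeplitz sequences; compare \cite{Bar}.

Let $\Lambda\subset\Z^d$ be a box with sides $n_1,\dots,n_d$, viewed as a discrete torus. Let $g=\sum g_ke^{2\pi\ii k\cdot\xi}$ have frequencies $|k_l|<n_l/2$. The matrix $C_\Lambda(g)$ defined by $(C_\Lambda(g)u)(i)=\sum_kg_ku(i+k)$ is normal, and its eigenvalues are the values of $g$ on the grid $\prod_ln_l^{-1}\Z/\Z$. A uniform point of $\T^d$ is a uniform grid point plus an independent $t\in\prod_l[0,1/n_l)$. Parseval's identity on the grid, applied to $g(\cdot+t)-g$, therefore gives
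\begin{equation}\label{eq:grid}
W_2(L_{C_\Lambda(g)},\mu_g)^2\le4\pi^2\sum_k|g_k|^2\Bigl(\sum_l\frac{|k_l|}{n_l}\Bigr)^2 .
\end{equation}

\begin{lemma}\label{lem:approx}
(a) For $f\in L^2$ and $n>16$ there is a normal matrix $D$ with
\[
N^{-1/2}\|\Op_n(f)-D\|_2+W_2(L_D,\mu_f)\le2\,\vep_f(n^{1/4})^{1/2}+C_d\,n^{-1/8}\|f\|_{L^2}.
\]
(b) If $[a]^2:=\sum|k||a_k|^2<\infty$, there is a normal matrix $D$ with
\[
N^{-1/2}\|T_N(a)-D\|_2+W_2(L_D,\mu_a)\le C[a]N^{-1/2}.
\]
\end{lemma}

\begin{proof}
(a) Put $R=n^{1/4}$, and let $g$ be the part of the Fourier series of $f$ with $|(m,k)|_\infty\le R$. Split $[n]$ into intervals with lengths between $\sqrt n$ and $3\sqrt n$. Their products split $[n]^d$ into boxes $\Lambda$, whose sides exceed $2R$. Let $g^\Lambda(\xi)$ be the average of $g(x,\xi)$ over $x\in Q_\Lambda:=\bigcup_{i\in\Lambda}Q_i$, and put $\bar g(x,\xi):=g^\Lambda(\xi)$ for $x\in Q_\Lambda$. Then $\|\bar g\|_{L^2}\le\|f\|_{L^2}$. Poincar\'e's inequality on each $Q_\Lambda$ gives
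\[
\|f-\bar g\|_{L^2}\le\vep_f(R)^{1/2}+C_dn^{-1/2}\|\nabla_xg\|_{L^2}\le\vep_f(R)^{1/2}+C_dn^{-1/4}\|f\|_{L^2}.
\]
The left side bounds $W_2(\mu_f,\mu_{\bar g})$. By Jensen's inequality and Parseval's identity, it also bounds $N^{-1/2}\|\Op_n(f)-\Op_n(\bar g)\|_2$.

Take $D:=\bigoplus_\Lambda C_\Lambda(g^\Lambda)$. Row $i\in\Lambda$ of $D$ equals row $i$ of $\Op_n(\bar g)$, unless $i+k\notin\Lambda$ for some $|k|_\infty\le R$. The exceptional rows make up a fraction at most $2dn^{-1/4}$ of $\Lambda$, and in both matrices each of them has norm at most $\|g^\Lambda\|_{L^2}$. Thus
\[
N^{-1}\|\Op_n(\bar g)-D\|_2^2\le8dn^{-1/4}\|f\|_{L^2}^2 .
\]
Finally, \eqref{eq:grid} and the convexity of $W_2^2$ give $W_2(L_D,\mu_{\bar g})\le2\pi dn^{-1/4}\|f\|_{L^2}$.

(b) Let $g=\sum_{|k|<N/2}a_ke^{2\pi\ii k\xi}$ and $D=g(Z_N)$. Counting entries,
\[
\|T_N(a)-T_N(g)\|_2^2=\sum_{|k|\ge N/2}(N-|k|)_+|a_k|^2\le[a]^2,
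\]
and
\[
\|T_N(g)-D\|_2^2=\sum_{|k|<N/2}|k||a_k|^2\le[a]^2 .
\]
Also $\|a-g\|_{L^2}^2\le2[a]^2/N$, and \eqref{eq:grid} gives $W_2(L_D,\mu_g)^2\le2\pi^2[a]^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}, and of Theorem \ref{thm:toeplitz}(b) when $\sum|k||a_k|^2<\infty$]
In the first case, Lemma \ref{lem:approx}(a) gives $\|M_N-D_N\|_2^2=o(N/\log N)$, while $\log(N/\delta_N)=O(\log N)$. In the second, Lemma \ref{lem:approx}(b) gives $\|M_N-D_N\|_2^2=O(1)$, while $\log(N/\delta_N)=o(N)$. In both cases $L_{D_N}$ converges in $W_2$ to the law of the symbol, so Theorem \ref{thm:normal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $\rho=1+\|M_N\|$. Apply (F5) to $\model_N/\rho$ and the open disc of radius $5$, and use Markov's inequality. With the stated probability, $\|G_N\|\le4\sqrt N$, all eigenvalues of $\model_N/\rho$ lie in that disc, and $\sum_i\kappa_i^2\le25N^4\rho^2/\delta^2$. On this event
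\[
\kappa(\model_N)\le5N^{5/2}\rho/\delta,\qquad\|\model_N-D\|_2\le\|M_N-D\|_2+4\delta\sqrt N .
\]
The first claim follows from \eqref{eq:HW}. For the second, use Lemma \ref{lem:approx}(b) and $\|T_N(a)\|\le\sqrt N\|a\|_{L^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HW}}\label{sub:HW}
We follow the Hilbert--Schmidt norm along the conjugation $e^{-H}Ae^H$, as in the theory of Kempf and Ness \cite{KN}. Its first variation vanishes at a normal matrix. The next lemma compares the full variation at $A$ with the first variation at $D$, one entry at a time.

\begin{lemma}\label{lem:scalar}
For $u,v\in\C$ and $x\in\R$,
\[
(1-e^{-2x})|u|^2-2x|v|^2\le2(1+|x|)\,|u-v|^2 .
\]
\end{lemma}

\begin{proof}
The case $x=0$ is trivial. For $x>0$ we have $1-e^{-2x}\le2x/(1+x)$; this is clear for $x\ge1$, and for $x<1$ it is the inequality $\operatorname{artanh}x\ge x$. Also
\[
|u|^2\le(1+x)|v|^2+(1+1/x)|u-v|^2 .
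\]
Multiplying the two bounds gives $(1-e^{-2x})|u|^2\le2x|v|^2+2|u-v|^2$.

For $x=-y<0$, exchange the roles of $u$ and $v$ in the last display to get
\[
2y|v|^2\le2y(1+y)|u|^2+2(1+y)|u-v|^2 .
\]
Since $2y(1+y)\le e^{2y}-1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HW}]
Write $A=V\Sigma V^{-1}$ with $\Sigma$ diagonal, and $V=e^HU$ with $H$ Hermitian and $U$ unitary. Work in an orthonormal eigenbasis of $H$, with eigenvalues $h_i$, and put $x_{ij}=h_i-h_j$. The $e^{h_i}$ are the singular values of $V$, so $|x_{ij}|\le\log(\|V\|\|V^{-1}\|)$. The matrix $e^{-H}Ae^H=U\Sigma U^*$ has entries $e^{-x_{ij}}A_{ij}$. Hence
\[
\|A\|_2^2-\sum_i|\lambda_i(A)|^2=\sum_{i,j}(1-e^{-2x_{ij}})|A_{ij}|^2 .
\]
Since $D$ is normal,
\[
\sum_{i,j}x_{ij}|D_{ij}|^2=\sum_ih_i\bigl((DD^*)_{ii}-(D^*D)_{ii}\bigr)=0 .
\]
Sum Lemma \ref{lem:scalar} with $(u,v,x)=(A_{ij},D_{ij},x_{ij})$ over $i,j$, and take the infimum over $V$. This proves \eqref{eq:dep}.

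Let $A'$ be the normal matrix obtained by deleting the strictly triangular part in a Schur form of $A$. Then $L_{A'}=L_A$, and $\|A-A'\|_2^2$ is the left side of \eqref{eq:dep}. By (F1),
\[
\sqrt N\,W_2(L_A,L_D)\le\|A'-A\|_2+\|A-D\|_2,
\]
which gives \eqref{eq:HW}.
\end{proof}

\begin{remark}
The order $\sqrt{\log\kappa}$ in \eqref{eq:HW} is optimal. Take $D=Z_N$, and let $A$ be $Z_N$ with its corner entry replaced by $e^{-N}$. Then $A=e^{-1}VZ_NV^{-1}$ with $V=\diag(e^{-j})_{j\le N}$. So $\log\kappa(A)\le N$ and $\|A-D\|_2\le1$, while $W_2(L_A,L_D)\ge1-e^{-1}$.
\end{remark}

\section{Limiting spectrum of noisy banded twisted Toeplitz matrices}\label{sec:banded}

Without a modulus of continuity, Theorem \ref{thm:normal} is not available. We use instead that the local spectrum is a set of zero area, which makes it stable in operator norm.

\begin{lemma}\label{lem:curve}
Let $g:\T\to\C$ be continuous, with $g(\T)$ of zero area. If $n_m\to\infty$ and $\|Y_m-g(Z_{n_m})\|\to0$, then $L_{Y_m}\to\mu_g$ weakly.
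\end{lemma}

\begin{proof}
Let $z\notin g(\T)$. The singular values $|g(q/n_m)-z|$ of $g(Z_{n_m})-z$ are bounded away from zero. By (F2), those of $Y_m-z$ differ from them by $o(1)$, uniformly. Convergence of Riemann sums then gives $\LL_{L_{Y_m}}(z)\to\LL_{\mu_g}(z)$. This holds for almost every $z$, so Lemma \ref{lem:pot} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banded}]
Choose integers $K_N\to\infty$ with $K_N\ell_N=o(N)$. Split $[N]$ into $K_N$ intervals $I_p$ whose lengths $n_p$ differ by at most one; these lengths tend to infinity. Let $x_p=\max I_p/N$, and define
\[
B^{(p)}:=\sum_{|k|\le\gd}\diag\bigl(f_k(i/N)\bigr)_{i\in I_p}Z_{n_p}^k,\qquad
D^{(p)}:=\sum_{|k|\le\gd}f_k(x_p)Z_{n_p}^k .
\]
Put $B_N=\bigoplus_pB^{(p)}$ and $D_N=\bigoplus_pD^{(p)}$. All these matrices have uniformly bounded norms, and $D_N$ is normal. The matrix $M_N-B_N$ has at most $2\gd K_N$ nonzero rows. So condition (c) of Proposition \ref{prop:compare} holds with $S_N=0$, and $\|M_N-B_N\|_1=o(N)$.

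For $x\in(0,1]$, let $p(x)$ index the interval containing $\lceil Nx\rceil$. Then
\[
L_{B_N}=\int_0^1L_{B^{(p(x))}}\,dx,\qquad
\frac1N\|B_N-D_N\|_1\le\int_0^1\|B^{(p(x))}-D^{(p(x))}\|\,dx,
\]
and $L_{D_N}$ has the analogous representation. Almost every $x$ is a continuity point of all the $f_k$. For such an $x$, let $g=f(x,\cdot)$. Both $B^{(p(x))}$ and $D^{(p(x))}$ are within $o(1)$ of $g(Z_{n_{p(x)}})$ in norm. As $g$ is a trigonometric polynomial, Lemma \ref{lem:curve} shows that their empirical measures tend to $\mu_g$.

By bounded convergence, $\|B_N-D_N\|_1=o(N)$, and both $L_{B_N}$ and $L_{D_N}$ tend to $\int_0^1\mu_{f(x,\cdot)}\,dx=\mu_f$. The supports are uniformly bounded, so the convergence also holds in $W_1$. Proposition \ref{prop:compare} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toeplitz}(b) for continuous $a$ with range of zero area]
Take trigonometric polynomials $g_N\to a$ uniformly, of degrees $d_N$ with $d_N\ell_N=o(N)$. Set
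\[
B_N:=M_N+g_N(Z_N)-T_N(g_N),\qquad D_N:=a(Z_N).
\]
Then $M_N-B_N$ has bounded norm and rank at most $2d_N$, and $\|B_N-D_N\|\le2\|a-g_N\|_\infty\to0$. Apply Lemma \ref{lem:curve} and Proposition \ref{prop:compare}.
\end{proof}

\section{The integrable case -- proof of Theorem \ref{thm:toeplitz}(a)}\label{sec:integrable}

A rough symbol couples distant positions, so the cut of Section \ref{sec:banded} is no longer of low rank. We cut in frequency instead. Let $Z=Z_N$ and $\omega=e^{2\pi\ii/N}$. For $I\subset\Z/N\Z$, let $P_I$ be the spectral projection of $Z$ for the eigenvalues $\omega^q$, $q\in I$. Split $\Z/N\Z$ into $K\ge2$ arcs $I_1,\dots,I_K$ whose lengths differ by at most one, and write $P_p=P_{I_p}$. Define
\[
\Phi(Y):=\sum_pP_pYP_p,\qquad\Theta(Y):=\sum_p\frac{\tr(P_pY)}{\tr P_p}\,P_p .
\]
By (F3), $\|\Theta(Y)\|_1\le\|\Phi(Y)\|_1\le\|Y\|_1$.

The first lemma is a form of the compression property in \cite{CGS,BT,BKW}. We include a short proof.

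\begin{lemma}\label{lem:compress}
Let $M$ be any $N\times N$ Toeplitz matrix and let $k\ge1$ be an integer. Then $M-\Phi(M)=R+S$, with
\[
\rank R\le CKk\log N,\qquad\|S\|\le N2^{-k}\|M\| .
\]
\end{lemma}

\begin{proof}
The commutator $ZM-MZ$ vanishes outside the last row and the first column, so its rank is at most $2$. Consequently $(Z-w)^kM-M(Z-w)^k$ has rank at most $2k$, for every $w\in\C$.

Fix an arc $I=I_p$ and split it into two halves. In each half, move inward from the end of $I$ and form consecutive pieces as follows. If the first unused point $q_0$ is at cyclic distance $r$ from $I^c$, the next piece $I'$ consists of $q_0$ and the following $\lfloor r/4\rfloor$ points, truncated at the end of the half. The value of $r$ grows by a factor of at least $5/4$ at each step, so there are $O(\log N)$ pieces. With $w=\omega^{q_0}$,
\[
|\omega^q-w|\le\frac{2r}N\quad(q\in I'),\qquad|\omega^q-w|\ge\frac{4r}N\quad(q\notin I).
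\]

Let $X=P_{I^c}MP_{I'}$. Let $Y_1$ and $Y_2$ be the restrictions of $Z-w$ to the ranges of $P_{I^c}$ and $P_{I'}$. Then $\|Y_1^{-1}\|\|Y_2\|\le1/2$, and $Y_1^kX-XY_2^k$ has rank at most $2k$. Therefore $X$ differs by a matrix of rank at most $2k$ from $Y_1^{-k}XY_2^k$, whose norm is at most $2^{-k}\|M\|$.

Finally, $M-\Phi(M)$ is the sum of these matrices $X$ over all pieces of all arcs. The number of pieces is at most $\min(N,CK\log N)$.
\end{proof}

The second lemma shows that the remaining blocks are nearly scalar, which determines their eigenvalues.

\begin{lemma}\label{lem:blocks}
Let $a\in L^1(\T)$ and $M_N=T_N(a)$, and let $K=K_N\to\infty$ with $K_N\le N$. Then $B_N:=\Phi(M_N)$ and $D_N:=\Theta(M_N)$ satisfy conditions (a) and (b) of Proposition \ref{prop:compare} with $\mu=\mu_a$.
\end{lemma}

\begin{proof}
With $u_\xi=(e^{2\pi\ii j\xi})_{j\le N}$, we have $T_N(h)=\int_\T h(\xi)u_\xi u_\xi^*\,d\xi$. Hence
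\begin{equation}\label{eq:trace}
\|T_N(h)\|_1\le N\|h\|_{L^1}.
\end{equation}
Let $g$ be a trigonometric polynomial. Since $T_N(g)-g(Z)$ has bounded rank and norm,
\[
\|M_N-g(Z)\|_1\le N\|a-g\|_{L^1}+O(1).
\]
We have $\Phi(g(Z))=g(Z)$. Also $\|\Theta(g(Z))-g(Z)\|\to0$, because $g$ is uniformly continuous and $K_N\to\infty$. As $\Phi$ and $\Theta$ contract the trace norm, each of $M_N$, $B_N$ and $D_N$ is within $N\|a-g\|_{L^1}+o(N)$ of $g(Z)$ in that norm.

The matrices $D_N$ and $g(Z)$ are diagonal in the same orthonormal basis, so $W_1(L_{D_N},L_{g(Z)})\le N^{-1}\|D_N-g(Z)\|_1$. Moreover $W_1(L_{g(Z)},\mu_g)\to0$ and $W_1(\mu_g,\mu_a)\le\|a-g\|_{L^1}$. Since $\|a-g\|_{L^1}$ can be made arbitrarily small, (a) follows.

On the range of $P_p$, the matrix $D_N$ is a scalar $c_p$ and $B_N$ acts as a block $B^{(p)}$. Applying (F3) to each $B^{(p)}-c_p$,
\[
W_1(L_{B_N},L_{D_N})\le\frac1N\sum_p\sum_i|\lambda_i(B^{(p)})-c_p|\le\frac1N\|B_N-D_N\|_1\to0 .
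\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toeplitz}(a)]
By \eqref{eq:trace}, $\|M_N\|=O(N)$. So there are integers $k=O(\log N+\ell_N)$ with $N2^{-k}\|M_N\|\le\delta_N$. The hypothesis on $\ell_N$ gives $\ell_N(\log N+\ell_N)\log N=o(N)$. We can therefore let $K_N\to\infty$ so slowly that $\ell_NK_Nk\log N=o(N)$. Lemma \ref{lem:compress} then gives condition (c) of Proposition \ref{prop:compare} for $B_N=\Phi(M_N)$, and Lemma \ref{lem:blocks} gives the other two conditions.
\end{proof}

\section{Failure of regularization -- proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

Suppose that $\|M\|\le1$, $M^m=0$ and $0<r<1$. For $|z|\ge r$ we have $\|(z-M)^{-1}\|\le\sum_{j<m}|z|^{-j-1}\le mr^{-m}$. Hence
\begin{equation}\label{eq:nil}
\|E\|<r^m/m\quad\Longrightarrow\quad\text{all eigenvalues of $M+E$ lie in }\{|z|<r\}.
\end{equation}
Recall from (F5) that $\|G_N\|\le4\sqrt N$ with probability tending to one. Part (a) follows from \eqref{eq:nil} with $m=N$ and $e^{-c}<r<1$, since $\mu_a$ is carried by the unit circle.

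For part (b), let $m_j=2^j$ and $N_j=2^{m_j}$. Let $U_j$ be the union of the intervals $((i-1)/N_j,i/N_j]$, $i\in[N_j]$, with $i$ divisible by $m_j$. Its measure is $2^{-j}$. Put
\[
F:=(0,1]\setminus\bigcup_{j\ge2}U_j,\qquad f(x,\xi):=\mathbf 1_F(x)\,e^{2\pi\ii\xi}.
\]
The measure $\mu_f$ gives mass $|F|\ge1/2$ to the unit circle.

For $N=N_j$ with $j\ge2$, the matrix $M_N=\Op_N(f)$ is a weighted shift with weights in $[0,1]$, and every $m_j$-th weight is zero. So $\|M_N\|\le1$ and $M_N^{m_j}=0$. With probability tending to one, $\|N^{-\gamma}G_N\|\le4(2^{1/2-\gamma})^{m_j}$. Fix $r\in(2^{1/2-\gamma},1)$. By \eqref{eq:nil}, $L_{N_j}$ is carried by $\{|z|<r\}$ with probability tending to one. Hence $L_N$ does not converge to $\mu_f$.

It remains to bound $\vep_f$. The set $F_j:=(0,1]\setminus\bigcup_{2\le i\le j}U_i$ is a union of at most $N_j$ intervals, so $|\hat{\mathbf 1}_{F_j}(m)|\le N_j/|m|$. Also $|F_j\setminus F|\le2^{-j}$. Given a large $R$, choose $j$ with $N_j^4=N_{j+2}\le R<N_{j+3}$. Then
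\[
\vep_f(R)\le2\cdot2^{-j}+2\sum_{|m|>R}\frac{N_j^2}{m^2}\le2\cdot2^{-j}+\frac{8N_j^2}R\le10\cdot2^{-j}\le\frac{80}{\log_2R}.
\]
This completes the proof. \qed

\appendix
\section{Some matrix facts}\label{sec:app}

Facts (F1)--(F3) are classical; see \cite{Bh}.

\begin{enumerate}
\item[(F1)] (Hoffman--Wielandt.) If $A$ and $D$ are normal, then $\sqrt N\,W_2(L_A,L_D)\le\|A-D\|_2$.

\item[(F2)] (Weyl, Mirsky.) We have $\max_i|s_i(A)-s_i(B)|\le\|A-B\|$ and $\sum_i|s_i(A)-s_i(B)|\le\|A-B\|_1$. If $A-B$ is the sum of a matrix of norm at most $u$ and a matrix of rank at most $r$, then $n_A(t)\le n_B(t+u)+r/N$.

\item[(F3)] (Weyl; pinching.) We have $\sum_i|\lambda_i(A)|\le\|A\|_1$. If $P_p$ are orthogonal projections that sum to the identity, then $\|\sum_pP_pAP_p\|_1\le\|A\|_1$.

\item[(F4)] (\cite[Theorem 1.1]{BKMS}.) For every $A$ and $\tau\in(0,1)$ there is a $B$ with $\|B-A\|\le\tau\|A\|$ and $\kappa(B)\le4N^{3/2}(1+1/\tau)$.

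\item[(F5)] (\cite[Theorem 1.5, Lemmas 2.2 and 3.1]{BKMS}.) Let $\|A\|\le1$, $\tau\in(0,1)$ and $Y=A+\tau N^{-1/2}G_N$. Almost surely $Y$ has distinct eigenvalues $\lambda_i$; let $\kappa_i$ be the norms of the corresponding spectral projections. For every open $\Omega\subset\C$,
\[
\E\sum_{\lambda_i\in\Omega}\kappa_i^2\le\frac{N^2\operatorname{area}(\Omega)}{\pi\tau^2}.
\]
Moreover $\kappa(Y)^2\le N\sum_i\kappa_i^2$, and $\P(\|G_N\|>4\sqrt N)\le2e^{-N}$.
\end{enumerate}

We finish by checking Assumption \ref{ass} for i.i.d.\ noise.

\begin{lemma}\label{lem:noise}
Let $X_N$ have i.i.d.\ entries with a fixed law of mean zero and variance one, and let $E_N=\delta_NN^{-1/2}X_N$ with $\delta_N\to0$. Assumption \ref{ass} holds if $\ell_N=O(\log N)$. It holds for every such $\delta_N$ if $\sup_w\P(|X_N(1,1)-w|\le u)\le Cu$ for all $u>0$.
\end{lemma}

\begin{proof}
Condition (i) is Markov's inequality. For (ii), put $Y=A_N/\delta_N+N^{-1/2}X_N$, so that $A_N+E_N=\delta_NY$.

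We first claim that $s_N(Y)\ge N^{-C'}$ with probability tending to one, for some $C'$. If $\ell_N=O(\log N)$, the deterministic part of $Y$ has polynomially bounded norm, and this is \cite[Theorem 2.1]{TV}. Under the small ball hypothesis, condition on all rows of $\sqrt NY$ but one. A unit normal to their span has a coordinate of modulus at least $N^{-1/2}$. So the remaining row is within $N^{-5/2}$ of that span with probability at most $CN^{-2}$. The least singular value is at least $N^{-1/2}$ times the smallest of these $N$ distances, and a union bound proves the claim.

Next we use an estimate from \cite{TVK}, in the form given in \cite[Lemma 4.11]{BC}. There are $c,\theta>0$ such that, for any deterministic shift, with probability tending to one, $s_{N-i}(Y)\ge ci/N$ for all $N^{1-\theta}\le i\le N-1$. On both events,
\[
\frac1N\sum_i\log_+\frac{\delta_N}{s_i(Y)}\le\frac{N^{1-\theta}+1}N\,C'\log N+\int_0^\infty\log_+\frac{\delta_N}{ct}\,dt=o(1)+\frac{\delta_N}c .
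\]
This is (ii) with $\beta=2$.
\end{proof}

\end{document}
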